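\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Self-Organized Criticality in Markovian Models of Plasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study a recurrent network of spiking neurons, modeled by a linear Hawkes process, which receives an external input at rate $\nu$ and modifies its own synaptic weights at learning rate $\eps$. The graph is any strongly connected graph. The plasticity rules include synaptic scaling, and pair-based spike-timing-dependent plasticity with a growth term.

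Under a sign condition expressing negative feedback, we prove that the network organizes itself to criticality when $\eps\ll\nu\ll1$. The weights are trapped by the surface where the spectral radius is one and slide along it, and avalanche sizes follow a power law with exponent $3/2$. This is an averaging principle at parameters for which the fast process has no invariant distribution.

We also find the limiting law of the distance to criticality. For a rule of degree $p$ it has a transition at $\nu\asymp\eps^{p/(p+2)}$, from the deterministic value predicted by classical averaging to a centered Gaussian law. For $p=1$ the distribution of the large avalanches is obtained in closed form in every regime.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Spontaneous activity in cortical tissue comes in cascades separated by silences, called \emph{neuronal avalanches}. Beggs and Plenz~\cite{BP} measured their sizes and found a power law with exponent close to $3/2$, the exponent of a critical branching process. Criticality requires the spectral radius of the connectivity matrix to be one, and no single neuron can observe this quantity. A leading explanation is that local synaptic plasticity does the tuning, as an instance of self-organized criticality~\cite{BTW}. See~\cite{LHG} and the review~\cite{ZPL}. For spiking networks with plastic weights, the support for this explanation consists, as far as we know, of simulations and mean-field approximations.

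Robert and Vignoud~\cite{RV} gave a rigorous basis to the slow-fast analysis of plasticity. They showed that, for one synapse, the limit points of the weight solve the equation obtained by integrating the plasticity rule against the invariant distribution of the neuronal variables. In~\cite{RV2} they proposed networks, and Hawkes processes in particular, as the next problem. In a recurrent network the invariant distribution exists only below criticality, and plasticity can take the network to the place where it ceases to exist. We prove an averaging principle at that place and deduce self-organized criticality from it.

\subsection{A Simple Model}
Take $n$ neurons connected by an irreducible non-negative matrix $A^0$. Neuron $i$ has a spike train $\cN_i$ with intensity $\nu\mu_i+X_i(t-)$, where $\mu$ is a probability vector, and
\begin{equation}\label{simple}
\begin{cases}
\dd X_i(t)=-X_i(t)\dd t+e^{W_i(t-)}\sum_jA^0_{ij}\,\cN_j(\dd t),\\
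\dd W_i(t)=\eps\left(\lambda_i\dd t-\cN_i(\dd t)\right).
\end{cases}
\end{equation}
This is a model of \emph{synaptic scaling}~\cite{Tur}. A neuron strengthens its incoming synapses when it fires below its target rate $\lambda_i>0$, and weakens them otherwise. It uses only its own spikes. The \emph{branching ratio} $\varrho$ is the spectral radius of the matrix $(e^{W_i}A^0_{ij})$.

\subsection{Averaging at the Critical Point}
Let $\eps\ll\nu\ll1$ and start from any subcritical weights. For the simple model our results read as follows.
\begin{enumerate}
\item On the timescale $1/\eps$, the branching ratio reaches $1$ in finite time and stays there. The limiting weights then converge to a critical matrix at which every neuron fires at its target rate.
\item The empirical distribution of avalanche sizes converges to a law whose tail is of order $k^{-1/2}$. This is the integrated form of the exponent $3/2$.
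\item At a typical time, and up to an error $o(\nu+\sqrt{\eps/\nu})$, the variable $\varrho-1$ is Gaussian with mean $-c_1\nu$ and variance $c_2\eps/\nu$. The constants are explicit.
\item Almost all spikes belong to avalanches whose size is of order $\min(\nu^{-2},(\eps\nu)^{-1/2})$. On this scale the size distribution is a power law with an exponential cutoff if $\nu\gg\eps^{1/3}$, and a Rayleigh law if $\nu\ll\eps^{1/3}$. Formula~\eqref{Lam} interpolates between the two.
\end{enumerate}

\subsection*{Remarks}
\begin{enumerate}
\item \textsc{Loss of Ergodicity.} At criticality the fast process has no equilibrium if $\nu>0$. If $\nu=0$ its equilibrium is the silent state, and averaging over this state gives a wrong equation. The missing drift is produced by rare large avalanches, which occupy a vanishing fraction of time.
\item \textsc{Range of Parameters.} The condition $\eps\ll\nu$ cannot be relaxed. If $\nu=O(\eps)$ then, with probability bounded away from $0$, no spike occurs during a time of order $1/\eps$. The weights then cross the critical surface and move a macroscopic distance beyond it.
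\item \textsc{Scope.} The network is finite and excitatory, and the activation function is linear. Spikes act on the weights directly, as in the simple model of~\cite{RV}. The additional slow filter of the general model of that paper is not included.
\end{enumerate}

\subsection{Links to Earlier Work}
The closest model is that of Kalle Kossio et al.~\cite{KK}, a Hawkes network with a growth rule of the form~\eqref{simple} and a different parametrization of the weights. They observe a stationary state in simulations and compute the avalanche law by neglecting the fluctuations of the weights. For our class of models, this approximation gives the correct cutoff exactly when $\nu\gg\eps^{1/3}$. Zierenberg, Wilting and Priesemann~\cite{ZWP} found a bursting regime at very low input, by simulation and mean-field analysis. Oscillations around the critical point and an excess of large avalanches are discussed in~\cite{BFTM,KBC} under the name of quasi-criticality. Theorems~\ref{T3} and~\ref{T4} describe these effects exactly. Averaged equations for subcritical plastic networks were derived formally in~\cite{BGH}.

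On the mathematical side, nearly critical Hawkes processes have been studied when the distance to criticality is prescribed~\cite{JR,Xu}. The nearest rigorous picture of self-organization is mean-field frozen percolation on $N$ vertices, with $1/N$ in the role of $\eps$ and the lightning rate in the role of $\nu$. For that model R\'ath~\cite{Ra} proved criticality in the corresponding range, found Rayleigh laws at its lower end and conjectured a transition at $N^{-1/3}$. R\'ath, Sz\H{o}ke and Yeo~\cite{RSY} study its fluctuations in the barely subcritical regime.

We use several known objects. For $p=1$, the reflected diffusion that appears at the transition was introduced by Banerjee, Burdzy and Duarte~\cite{BBD}, who found its product-form invariant law. Brownian motion with parabolic drift describes critical epidemics and random graphs~\cite{ML,Al}, and its link with the area of the Brownian excursion is classical~\cite{Al,Ja}. Occupation measures are used in the spirit of~\cite{Ku,RV}.

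\subsection{Organization of the Paper}
Sections~\ref{Smodel} and~\ref{Sscale} define the general model and its scales. The theorems are stated in Section~\ref{Sres}. Section~\ref{Sest} contains the basic estimates, and Sections~\ref{Sav}--\ref{Slarge} prove the theorems. Section~\ref{Ssimple} returns to the simple model. Two appendices deal with the limiting diffusion.

\section{The Stochastic Model}\label{Smodel}
\subsection{Definitions and Notations}
We write $|\cdot|$ for the $\ell^1$ norm. The connectivity is a smooth function $A(w)$ of a parameter $w\in\R^d$. Its values are irreducible non-negative $n\times n$ matrices, positive if $n=1$. The entry $A_{ij}$ is the weight from neuron $j$ to neuron $i$, and $A_j$ is the $j$th column. The Perron root $\varrho(w)$ and the positive eigenvectors defined by
\[
Av=\varrho v,\qquad A^{\top}\ell=\varrho\ell,\qquad |v|=\ell\cdot v=1
\]
are smooth functions of $w$. The \emph{critical surface} is $\Sigma=\{w:\varrho(w)=1\}$. The external input is distributed among the neurons by a probability vector $\mu$, and we set
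\[
m=\ell\cdot\mu,\qquad\sigma^2=\sum_jv_j\ell_j^2 .
\]

\subsection{The Plasticity Process}
The fast variable $Y=(X,Z)\in\R_+^n\times\R_+^{n'}$ consists of the membrane potentials and of traces of past spikes. Let $\Gamma$ be an $n'\times n'$ diagonal matrix with positive diagonal, and $K$ a non-negative $n'\times n$ matrix with columns $K_j$.

\begin{definition}[Time Evolution]
Given independent Poisson processes $\mathcal P_j$ on $\R_+^2$ with unit intensity, let
\begin{equation}\label{SDE}
\begin{cases}
\cN_j(\dd t)=\mathcal P_j\big((0,\nu\mu_j+X_j(t-)],\dd t\big),\\
\dd X(t)=-X(t)\dd t+\sum_jA_j(W(t-))\,\cN_j(\dd t),\\
\dd Z(t)=-\Gamma Z(t)\dd t+\sum_jK_j\,\cN_j(\dd t),\\
\dd W(t)=\eps\,b(W(t),Y(t))\dd t+\eps\sum_ja_j(W(t-),Y(t-))\,\cN_j(\dd t).
\end{cases}
\end{equation}
The initial state $(w_0,y_0)$ is fixed, with $\varrho(w_0)\le1$. A spike of neuron $j$ is \emph{external} if it comes from the strip $(0,\nu\mu_j]$, and \emph{internal} otherwise.
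\end{definition}
The filtration of the $\mathcal P_j$ is $(\cF_t)$. Put $\hat v=(v,\Gamma^{-1}Kv)$ and
\[
D(w,y)=b(w,y)+\sum_jx_ja_j(w,y),\qquad b_0(w)=b(w,0).
\]
Two assumptions are in force throughout.

\smallskip\noindent\textbf{(A) Degree of the Rule.} The functions $b$ and $a_j$ are continuous, and $b$ is locally Lipschitz in $w$. For some integer $p\ge1$, locally uniformly in $w$,
\[
|b(w,y)|\le C(1+|y|)^p,\qquad|a_j(w,y)|\le C(1+|y|)^{p-1}.
\]
Moreover $s^{-p}D(w',sy')$ has a limit $a_\infty(w)$ as $s\to\infty$ and $(w',y')\to(w,\hat v(w))$. The functions $b_0$ and $a_\infty$ are smooth.

\smallskip\noindent\textbf{(B) Negative Feedback.} The functions
\[
\beta=\nabla\varrho\cdot b_0\qquad\text{and}\qquad\alpha=-\nabla\varrho\cdot a_\infty
\]
are positive on $\Sigma$. We write $r=\beta/\alpha$.

\smallskip
Thus silence raises the branching ratio and intense activity lowers it. No equality between parameters is required. The solution of~\eqref{SDE} exists up to a possible explosion time. We will see that, with probability tending to $1$, it does not explode in the time intervals considered.

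\subsection{Examples}
Synaptic scaling~\eqref{simple} has degree $1$ and always satisfies (B), see Section~\ref{Ssimple}.

For pair-based spike-timing-dependent plasticity, take $A_{ij}=e^{w_{ij}}$ on the edges of a strongly connected graph. Give each neuron $j$ two traces $Z^1_j$ and $Z_j^2$, which jump by $1$ at its spikes and decay at rates $\gamma_1$ and $\gamma_2$. With constants $b_{ij}>0$, the rule
\[
\dd W_{ij}(t)=\eps\left(b_{ij}\dd t+B_1Z^1_j(t-)\cN_i(\dd t)-B_2Z^2_i(t-)\cN_j(\dd t)\right)
\]
has degree $2$, and $a_{\infty,ij}=(B_1/\gamma_1-B_2/\gamma_2)v_iv_j$. Since $\varrho$ is increasing in every weight, (B) holds exactly when depression dominates, that is, when $B_1/\gamma_1<B_2/\gamma_2$.

\section{The Scaled Process}\label{Sscale}
From now on $\eps\to0$, and $\nu=\nu(\eps)$ satisfies
\[
\nu\to0\qquad\text{and}\qquad\eps/\nu\to0 .
\]

\subsection{The Limiting Weights}
\begin{definition}\label{Dw}
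The path $(w(t))$ starts from $w_0$ and solves $\dot w=b_0(w)$ until the time $t_0$ at which it hits $\Sigma$. After $t_0$ it solves
\begin{equation}\label{slide}
\dot w=b_0(w)+r(w)\,a_\infty(w).
\end{equation}
Its maximal interval of existence is $[0,T_\infty)$.
\end{definition}
The vector field~\eqref{slide} is tangent to $\Sigma$, so $\varrho(w(t))=1$ for $t\ge t_0$. It is a sliding motion in the sense of Filippov~\cite{Fi}.

\subsection{Avalanches}
Choose $\Delta=\Delta(\eps)$ with $\Delta\to\infty$ and $\nu\Delta\to0$, and merge the spike trains of all neurons. An \emph{avalanche} is a maximal run of consecutive spikes with gaps at most $\Delta$. Its \emph{size} is its number of spikes. As in experiments, the definition uses only spike times.

For $w\in\Sigma$, let $S_w$ be the total progeny of the following multitype Galton--Watson process. The type of the root has law $\mu$. An individual of type $j$ has independent Poisson numbers of children of each type $i$, with means $A_{ij}(w)$.

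\subsection{The Critical Window}
The two main functions of the state are
\[
U=\varrho(w)-1\qquad\text{and}\qquad Q=\ell(w)\cdot x .
\]
As a guide only, one may think that near $\Sigma$
\[
\dd Q\approx(\nu m+UQ)\dd t+\sigma\sqrt Q\dd B,\qquad\dd U\approx\eps(\beta-\alpha Q^p)\dd t,
\]
with $B$ a Brownian motion. This suggests the scales
\[
\delta=\max\big(\nu^{1/p},\sqrt{\eps/\nu}\big),\quad u=\frac U\delta,\quad q=\nu^{1/p}Q,\quad\eta_\eps=\frac{\nu^{1/p}}\delta,\quad\zeta_\eps=\frac\eps{\nu\delta^2}.
\]
When these are used, we assume that $\nu/\eps^{p/(p+2)}$ has a limit in $[0,\infty]$. Then $(\eta_\eps,\zeta_\eps)$ converges to some $(\eta,\zeta)$ with $\max(\eta,\zeta)=1$. For $w\in\Sigma$ define
\[
\cA f=u\,\partial_qf+\frac{\eta\sigma^2}2\partial_q^2f-\zeta\alpha q^{p-1}\partial_uf,\qquad\cB f=\eta m\,\partial_qf+\zeta\beta\,\partial_uf .
\]
\begin{definition}
An \emph{equilibrium} at $w$ is a pair $(\Pi,M)$, where $\Pi$ is a probability on $\R$ and $M$ is a measure on $\R\times(0,\infty)$ that integrates $1+q^{p-1}$, such that
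\begin{equation}\label{BAR}
\int\cA f\dd M+\int\cB f(u,0)\,\Pi(\dd u)=0,\qquad f\in C_c^\infty(\R^2).
\end{equation}
\end{definition}
The measure $\Pi$ will describe the network at a typical instant, and $M$ at a typical spike.

\section{Averaging Principle Results}\label{Sres}
\subsection{Main Results}
Fix $T<T_\infty$. Whenever $t_1$ and $t_2$ appear, $t_0\le t_1<t_2\le T$. All limits in this section hold in probability.

\begin{theorem}[Self-Organized Criticality]\label{T1}
Under Assumptions {\rm(A)} and {\rm(B)},
\[
\sup_{t\le T}|W(t/\eps)-w(t)|\longrightarrow0 .
\]
In particular $\varrho(W(t/\eps))\to1$ uniformly on $[t_0,T]$. If $p=1$, then for every $i$
\[
\eps\,\cN_i\big((t_1/\eps,t_2/\eps]\big)\longrightarrow\int_{t_1}^{t_2}(rv_i)(w(t))\dd t .
\]
\end{theorem}

\begin{theorem}[Power Law]\label{T2}
Let $N_\eps$ be the number of avalanches that start in $(t_1/\eps,t_2/\eps]$, and $N_\eps(k)$ the number of those with size $k$. Then
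\[
\frac\eps\nu N_\eps\longrightarrow t_2-t_1,\qquad\frac\eps\nu N_\eps(k)\longrightarrow\int_{t_1}^{t_2}\P(S_{w(t)}=k)\dd t .
\]
For every $w\in\Sigma$, $\P(S_w>k)\sim\frac m\sigma\sqrt{2/(\pi k)}$ as $k\to\infty$.
\end{theorem}

\begin{theorem}[Distance to Criticality]\label{T3}
For every bounded continuous $g$,
\[
\int_{t_1}^{t_2}g\left(\frac{\varrho(W(t/\eps))-1}\delta\right)\dd t\longrightarrow\int_{t_1}^{t_2}\!\!\int g\dd\Pi_{w(t)}\dd t,
\]
where the probability $\Pi_w$ is as follows.
\begin{enumerate}
\item If $\nu\gg\eps^{p/(p+2)}$, that is $\zeta=0$, it is the Dirac mass at
\[
-\left((p-1)!\,\frac mr\Big(\frac{\sigma^2}2\Big)^{p-1}\right)^{1/p}.
\]
\item If $\nu\ll\eps^{p/(p+2)}$, that is $\eta=0$, it is the centered Gaussian law with variance $\beta\sigma^2/(2m)$.
\item If $\eta\zeta>0$, there is a unique equilibrium at $w$, and $\Pi_w$ is its first component. Its support is $\R$.
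\end{enumerate}
If $p=1$ then, in all three cases, $\Pi_w$ is Gaussian with mean $-\eta m/r$ and variance $\zeta\beta\sigma^2/(2m)$.
\end{theorem}

Let $\Psi(\xi)=\E\exp(\xi\int_0^1\mathbf e(t)\dd t)$, where $\mathbf e$ is the standard Brownian excursion.

\begin{theorem}[Large Avalanches]\label{T4}
Let $p=1$ and $s_\eps=1/(\nu\delta)=\min(\nu^{-2},(\eps\nu)^{-1/2})$. For $\varphi\in C_c^\infty(0,\infty)$,
\[
\eps s_\eps\sum\varphi(S/s_\eps)\longrightarrow\int_{t_1}^{t_2}\!\!\int_0^\infty\varphi(s)\Lambda_{w(t)}(s)\dd s\dd t,
\]
where the sum is over the sizes $S$ of the avalanches that start in $(t_1/\eps,t_2/\eps]$. If $\eta>0$,
\begin{equation}\label{Lam}
\Lambda_w(s)=\frac{\eta m\,\Psi(\xi)}{\sigma\sqrt{2\pi s^3\omega}}\exp\left(-\frac{\xi^2}{24}-\frac{m^2s\,\omega}{2\sigma^2r^2}\right),\quad\omega=\eta+\frac{\zeta\beta s}{2m},\quad\xi=\frac{\zeta\alpha s^{3/2}}{\sigma\sqrt\eta}.
\end{equation}
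If $\eta=0$,
\begin{equation}\label{Ray}
\Lambda_w(s)=\frac{\alpha^2m^{3/2}}{2\sigma^3\sqrt{\pi\beta}}\;s\exp\left(-\frac{m\alpha^2s^2}{4\beta\sigma^2}\right).
\end{equation}
In both cases $\int_0^\infty s\Lambda_w(s)\dd s=r$.
\end{theorem}
By Theorem~\ref{T1}, $r$ is the total firing rate, so avalanches of order $s_\eps$ contain almost all spikes. For $\zeta=0$, formula~\eqref{Lam} is a multiple of $s^{-3/2}\exp(-m^2s/(2\sigma^2r^2))$, the law obtained with frozen weights.

\subsection{Steps of the Proof}
\begin{enumerate}
\item Exponential test functions show that the network is almost always silent and almost never supercritical by a fixed amount (Lemma~\ref{Locc}).
\item A Lyapunov function then shows that large activity occurs only near $\Sigma$ and only in the direction $\hat v$ (Lemma~\ref{Llyap}). This takes the place of ergodicity, and gives Theorems~\ref{T1} and~\ref{T2}.
\item An energy that is nearly conserved during avalanches gives tightness on the scale $\delta$ (Lemma~\ref{Len}). The limits of the occupation measures are then identified.
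\item Seen from a typical spike, the rest of an avalanche is a first passage of a Brownian motion with parabolic drift. This gives Theorem~\ref{T4} without conditioning on rare events.
\end{enumerate}

\section{Estimates for the Stopped Process}\label{Sest}
\subsection{Definition of the Stopped Process}
Put $y^\perp=y-Q\hat v$ and $x^\perp=x-Qv$. Define the linear maps
\[
Gy=\big((A-I)x,\;Kx-\Gamma z\big),\qquad\tilde Gy=Gy-Q\hat v .
\]
The first is the mean drift of $Y$ without input. Since $\ell\cdot(A-I)x=UQ$ and $G\hat v=(Uv,0)$,
\begin{equation}\label{perp}
(Gy)^\perp=\tilde Gy^\perp+O(|U|Q).
\end{equation}
The eigenvalues of $\tilde G$ are $U-1$, those of $-\Gamma$, and the numbers $\lambda-1$ for the eigenvalues $\lambda\ne\varrho$ of $A$. By the Perron--Frobenius theorem their real parts are negative when $U\le0$.

Let $R_0=1+\max_{t\le T}|w(t)|$. Choose $U_0>0$ so small that $\tilde G$ is stable on the compact set
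\[
\cK=\{|w|\le R_0+1,\ U\le2U_0\},
\]
and that $\alpha$ and $\beta$ are positive on $\cK\cap\{U\ge-2U_0\}$. On $\cK$, $Q$ is comparable to $|x|$.

Let $J=1+|y|^p$ and let $R$ be a constant, to be chosen in Section~\ref{Sav}. Define $\tau$ as the first time $t$ at which one of the following holds:
\[
t=T/\eps,\qquad|W|\ge R_0,\qquad U\ge U_0,\qquad\eps J\ge1,\qquad\eps\int_0^tJ\dd s\ge R .
\]
Before $\tau$ the intensities are bounded for each $\eps$, the jumps of $Y$ are $O(1)$ and those of $W$ are $O(\eps^{1/p})$. So, for small $\eps$, there is no explosion and $W\in\cK$ on $[0,\tau]$. All estimates below concern states visited before $\tau$. The constants $c,C>0$ do not depend on $\eps$.

For a function $f$ of the state, possibly depending on $\eps$, write
\[
\av f=\eps\,\E\int_0^\tau f(W(t),Y(t))\dd t .
\]
We call $f$ \emph{negligible} if $\av{|f|}\to0$, and $\nn$ denotes any negligible function. Since $\av J\le R$, every function of the form $o(1)J$ is negligible.

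The generator is $L=L_0+L_1$. With $y^j=y+(A_j(w),K_j)$,
\begin{align*}
L_0f&=-x\cdot\nabla_xf-\Gamma z\cdot\nabla_zf+\sum_j(x_j+\nu\mu_j)\big(f(w,y^j)-f(w,y)\big),\\
L_1f&=\eps\,b\cdot\nabla_wf+\sum_j(x_j+\nu\mu_j)\big(f(w+\eps a_j,y^j)-f(w,y^j)\big).
\end{align*}
Call $(w',y')$ a \emph{neighbor} of $(w,y)$ if $|w'-w|\le C\eps^{1/p}$ and $|y'-y|\le C$. Dynkin's formula and Assumption (A) give
\begin{equation}\label{dyn}
|\av{Lf}|\le2\eps\sup|f|,\qquad|L_1f|\le C\eps J\sup_{\text{neighbors}}|\nabla_wf| .
\end{equation}

\subsection{Occupation Times}
\begin{lemma}\label{Locc}
\begin{enumerate}
\item For $\iota>0$, $\ind{|y|>\iota}$ is negligible. So is every continuous function of $y$ that vanishes at $0$ and is $o(|y|^p)$ at infinity.
\item There is $\theta_0>0$ such that, for all $\theta\in(0,\theta_0]$,
\[
\av{\ind{U\ge\theta,\,Q\le1}}\le\frac{C\eps}{\nu\theta^2},\qquad\av{Q\ind{\theta Q\le1}}\le C\Big(\frac\nu\theta+\frac\eps{\theta^3}\Big).
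\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $Le^{-2|y|}\ge e^{-2|y|}(|x|+2|\Gamma z|-\nu)$, so $\av{|y|e^{-2|y|}}\le C\nu$ by~\eqref{dyn}. For every $\iota'>0$, each function in the statement is bounded in absolute value by $\iota'J+C_{\iota'}|y|e^{-2|y|}$.

(2) With frozen weights, a spike of neuron $j$ increases $Q$ by $\varrho\ell_j$. A Taylor expansion gives, for $0<\lambda\le1$,
\begin{equation}\label{expo}
L_0e^{-\lambda Q}=\lambda e^{-\lambda Q}\big((\lambda h_1-U)Q-\nu h_2\big),
\end{equation}
where the functions $h_1$ and $h_2$ take values in $[c,C]$. Let $f=g(U/\theta)e^{-\kappa\theta Q}$, with $\kappa$ a constant and $g$ a smooth monotone function with values in $[0,1]$. Then $|\nabla_wf|\le C/\theta$, and~\eqref{dyn} yields $|\av{L_0f}|\le C\eps/\theta$.

First take $g=0$ on $(-\infty,1/2]$, $g=1$ on $[1,\infty)$, and $\kappa$ small. Then $L_0f\le-c\theta f(\theta Q+\nu)$, so $\av f\le C\eps/(\nu\theta^2)$ and $\av{fQ}\le C\eps/\theta^3$.

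Next take $g=1$ on $(-\infty,1]$, $g=0$ on $[2,\infty)$, and $\kappa$ large. Then $L_0f\ge\kappa\theta f(\theta Q-C\nu)$, so $\av{fQ}\le C(\nu/\theta+\eps/\theta^3)$. The two choices together prove the claim.
\end{proof}

\subsection{A Lyapunov Function}
\begin{lemma}\label{Llyap}
The functions $|y^\perp|^p$ and $|U|Q^p$ are negligible, and $\sup_{t\le\tau}(U^++\eps J)\to0$ in probability. Moreover
\begin{equation}\label{Dn}
D=b_0+a_\infty Q^p+\nn .
\end{equation}
\end{lemma}
\begin{proof}
For every $\iota>0$ there is $C_\iota$ such that, on $\cK$,
\begin{equation}\label{Dest}
|D-b_0-a_\infty Q^p|\le\iota J+C_\iota\big(|y^\perp|^p+|y|\wedge1\big).
\end{equation}
For small $y$ this is continuity. For large $y$ with $|y^\perp|/|y|$ small, it is the definition of $a_\infty$ and compactness. In the remaining region it follows from the growth bounds. So~\eqref{Dn} will follow from the first assertion. We build the Lyapunov function from three pieces.

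\emph{The branching ratio.} Let $\theta=(\eps/\nu)^{1/(3p)}$. By Lemma~\ref{Locc}, $\ind{U\ge\theta}$ is negligible. Take $\phi$ equal to $0$ on $(-\infty,\theta]$, with $0\le\phi'\le1$, $\phi'=1$ on $[2\theta,\infty)$ and $|\phi''|\le C/\theta$. On $\{U\ge0\}$ we have $\alpha\ge c$, so~\eqref{Dest} with $\iota$ small gives $\nabla\varrho\cdot D\le C(1+|y^\perp|^p)$. Hence
\begin{equation}\label{p1}
\eps^{-1}L\phi(U)=\phi'(U)\nabla\varrho\cdot D+O(\nu+\eps^{1/p}/\theta)J\le C|y^\perp|^p+\nn .
\end{equation}

\emph{The Perron component.} We have $L_0Q=UQ+\nu\varrho m$. For $p\ge2$, the other terms in the binomial expansion of $L_0Q^p$ are negligible by Lemma~\ref{Locc}(1). With~\eqref{dyn},
\begin{equation}\label{p2}
LQ^p\le pUQ^p+C\eps J^2+\nn .
\end{equation}

\emph{The transverse component.} Let $P(w)$ be the smooth positive definite solution of $\tilde G^\top P+P\tilde G=-I$, and put
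\[
V=(1+Q+y^\perp\cdot Py^\perp)^{1/2}.
\]
Then $|\nabla_yV|\le C$, $|\nabla_y^2V|\le C/V$ and $|\nabla_wV|\le C(1+|y|)$. Taylor's formula and~\eqref{perp} give
\[
L_0V^p\le-cV^{p-2}|y^\perp|^2+CV^{p-1}|U|Q+C\big(QV^{p-2}+\nu V^{p-1}\big).
\]
The last bracket is negligible, because $QV^{p-2}\le C|y|^{1/2}(1+|y|)^{p-1}$. Where $|y^\perp|^2\ge1+Q$, $V$ is comparable to $|y^\perp|$, and we apply Young's inequality to the middle term. On the complementary set, $|y^\perp|^p$ is negligible and the middle term is at most $C|U|Q^p+\nn$. Therefore
\begin{equation}\label{p3}
LV^p\le-c|y^\perp|^p+C|U|Q^p+C\eps J^2+\nn .
\end{equation}

Now let $\Phi=\phi(U)+\eps C_1V^p+\eps C_2Q^p$, with $C_1$ large and then $C_2$ much larger. Note that $U=2U^+-|U|$ and $U^++\eps J\le C\Phi+2\theta$. Adding~\eqref{p1}--\eqref{p3} with these coefficients,
\[
\eps^{-1}L\Phi\le-|y^\perp|^p-|U|Q^p+C_3\Phi J+\nn .
\]
Apply Dynkin's formula to $\Phi\exp(-C_3\eps\int_0^tJ\dd s)$. For every stopping time $\tau'\le\tau$,
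\[
\E\Big[\Phi(\tau')+\eps\int_0^{\tau'}\big(|Y^\perp|^p+|U|Q^p\big)\dd t\Big]\le e^{C_3R}\big(\Phi(0)+\av{|\nn|}\big)\longrightarrow0 .
\]
Take $\tau'=\tau$, and then take for $\tau'$ the minimum of $\tau$ and the first time $\Phi$ exceeds a fixed level.
\end{proof}

\section{Proof of the Averaging Principle}\label{Sav}
\subsection{Proof of Theorem~\ref{T1}}
Let $\Theta(t)=\eps\int_0^{(t/\eps)\wedge\tau}Q^p\dd s$. For a smooth function $f$ of $w$, the martingale part of $f(W)$ has bracket at most $C\eps^{1/p}R$ at time $\tau$. By~\eqref{Dn},
\begin{equation}\label{chain}
f\big(W((t/\eps)\wedge\tau)\big)=f(w_0)+\int_0^{t\wedge\eps\tau}\nabla f\cdot b_0\dd s+\int_0^t\nabla f\cdot a_\infty\dd\Theta(s)+o(1).
\end{equation}
Here the integrands are evaluated at $W(s/\eps)$, and $o(1)$ tends to $0$ in probability, uniformly in $t$.

Let $\iota<U_0$. Take $f=g(U)$, where $0\le g'\le1$, $g'=1$ on $[-\iota,\iota]$ and $g'=0$ outside $[-2\iota,2\iota]$. Then~\eqref{chain} gives
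\[
\int_s^tg'(U)\alpha\dd\Theta\le(t-s)\max_\cK|\beta|+4\iota+o(1).
\]
By Lemma~\ref{Llyap}, $\int\ind{|U|>\iota}\dd\Theta\to0$. Since $\iota$ is arbitrary, $\Theta(t)-\Theta(s)\le C_0(t-s)+o(1)$ uniformly in $s<t$, with $C_0$ \emph{independent of $R$}. As $J\le1+C(Q^p+|y^\perp|^p)$, we get $\eps\int_0^\tau J\le C_0'+o(1)$, with $C_0'$ independent of $R$. We now fix $R=C_0'+1$.

By~\eqref{chain}, the stopped weights, $\Theta$ and $\eps\tau$ are jointly tight, with Lipschitz limiting paths. Let $(\tilde w,\int_0^\cdot\tilde r,\tilde T)$ be a limit. By~\eqref{chain} and Lemma~\ref{Llyap}, almost everywhere on $[0,\tilde T]$,
\[
\dot{\tilde w}=b_0(\tilde w)+\tilde r\,a_\infty(\tilde w),\qquad\varrho(\tilde w)\le1,\qquad\tilde r\,(1-\varrho(\tilde w))=0 .
\]
Off $\Sigma$ we have $\tilde r=0$. Since $\beta>0$ near $\Sigma$, the path cannot leave $\Sigma$ after reaching it. From then on $\beta-\alpha\tilde r=0$. Hence $\tilde w=w$ and $\tilde r(t)=r(w(t))\ind{t\ge t_0}$.

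With probability tending to $1$, none of the last four conditions defining $\tau$ is therefore met, and $\tau=T/\eps$. This proves the first assertion, and also
\begin{equation}\label{mass}
\Theta(t_2)-\Theta(t_1)\longrightarrow\int_{t_1}^{t_2}r(w(t))\dd t .
\end{equation}
If $p=1$, the intensity of $\cN_i$ is $v_iQ+\nn$, and the martingale part of $\eps\cN_i$ has variance $O(\eps)$ at time $\tau$. The last assertion follows from~\eqref{mass}.\qed

\medskip
By Theorem~\ref{T1} and Lemma~\ref{Llyap}, we may also stop the process when $|W(t)-w(\eps t)|+\eps J$ exceeds a deterministic level that tends to $0$ slowly, and still have $\P(\tau=T/\eps)\to1$. We do so from now on. In particular $U=o(1)$ and $\eps J=o(1)$ uniformly on $[t_0/\eps,\tau]$.

\subsection{Proof of Theorem~\ref{T2}}
Only spikes before $\tau$ are counted. The number of external spikes in $(t_1/\eps,t_2/\eps]$ is equivalent to $(t_2-t_1)\nu/\eps$, which tends to infinity.

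\emph{Few avalanches start with an internal spike.} Lemma~\ref{Locc}(2) gives $\av{Q\ind{Q\le2^k}}\le C8^k\nu$ for all $k\ge0$, hence $\av{|x|e^{-|x|/2}}\le C\nu$. An internal spike opens an avalanche at time $t\ge\Delta$ with intensity $|X(t)|$, provided that there is no spike in $[t-\Delta,t)$. Given $X(t-\Delta)=x$, the mean of this intensity is at most $e^{-\Delta}|x|e^{-|x|/2}$. The expected number of these avalanches is thus at most $1+Ce^{-\Delta}\nu/\eps=o(\nu/\eps)$.

\emph{Most external spikes start an avalanche.} Call a time $t\ge\Delta$ \emph{quiet} if $|Y(t-\Delta)|\le1$ and there is no spike in $[t-\Delta,t)$. Given $\cF_{t-\Delta}$, the probability that $t$ is not quiet is at most $(|Y(t-\Delta)|\wedge1)+\nu\Delta$. By Lemma~\ref{Locc}(1), the expected number of external spikes at non-quiet times is $o(\nu/\eps)$. This proves the limit of $N_\eps$.

\emph{Sizes.} Consider an external spike of neuron $j$ at a quiet time $t$, so that $Y(t-)=o(1)$. Using the same Poisson processes, construct the cluster generated by this spike alone, with no input and with weights frozen at $w(\eps t)$. Its size is the Galton--Watson progeny with a root of type $j$~\cite{HO}. Follow the two spike trains as long as they agree, for at most $k+1$ spikes and $(k+1)\Delta$ time units. During this period $Y$ is bounded, and $W=w(\eps t)+o(1)$ because $\eps\Delta\to0$. The time integral of the difference between the intensities is then $o(1)$, so the trains agree with probability $1-o(1)$. In the frozen cluster, the probability that one of the first $k$ spikes is followed by a gap longer than $\Delta$, and then by another spike, is $O(e^{-\Delta})$.

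Let $I_i$ be the indicator of the event that the $i$th external spike occurs at a quiet time and starts an avalanche of size $k$ with no other external spike. At a quiet time $t$, its conditional mean is the probability that the frozen cluster has size $k$, up to a uniform $o(1)$. Its value is known at the time of the next external spike. The centered variables are therefore bounded martingale differences, and their sum is $o(\nu/\eps)$. Only $o(\nu/\eps)$ external spikes are followed by another one within time $k\Delta$. The law of large numbers for the external Poisson processes now gives the limit of $N_\eps(k)$.

\emph{The tail.} Fix $w\in\Sigma$, and let $\psi_j=1-\E_je^{-zS_w}$, where the root has type $j$. A critical irreducible process dies out, so $\psi\to0$ as $z\downarrow0$. The branching property reads
\[
-\log(1-\psi_j)=z+(A^\top\psi)_j .
\]
The scalar product with $v$ gives $\sum_jv_j\psi_j^2\sim2z$. Hence $(I-A^\top)\psi=O(z)$, and $\psi\sim\ell\sqrt{2z}/\sigma$. Thus $1-\E e^{-zS_w}\sim m\sqrt{2z}/\sigma$, and Karamata's Tauberian theorem gives the tail.\qed

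\section{Occupation Measures in the Critical Window}\label{Swin}
In this section the time integral in $\av\cdot$ is restricted to $[t_1/\eps,t_2/\eps]$. All statements apply equally to its subintervals. The bounds of Section~\ref{Sest} remain valid.

\subsection{Moments}
\begin{lemma}\label{Lmom}
For $\kappa>0$ and $\eps$ small,
\begin{equation}\label{small}
\av{Q\ind{\delta Q\le\kappa}}\le C(\kappa+\kappa^3)\eta_\eps^p\delta^{p-1}.
\end{equation}
For $1\le k\le p$, $\av{Q^k}=O(\delta^{p-k})$ and $\av{Q^{k-1}|x^\perp|}=o(\delta^{p-k})$. If $\eta=0$, then $\av{Q^k}=o(\delta^{p-k})$ for $1\le k<p$, and $Q^pe^{-c\delta Q}$ is negligible for every $c>0$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{Locc}(2) with $\theta=\delta/\kappa$, and note that $\eps/\delta^3\le\nu/\delta=\eta_\eps^p\delta^{p-1}$. This is~\eqref{small}. On $\{\delta Q\le\kappa\}$ use $Q^{k-1}\le(\kappa/\delta)^{k-1}$, $|x^\perp|\le CQ$ and~\eqref{small}. On $\{\delta Q>\kappa\}$ use $1\le(\delta Q/\kappa)^{p-k}$. Recall that $\av{Q^p}\le C$, and that $Q^{p-1}|x^\perp|$ is negligible by Lemma~\ref{Llyap} and H\"older's inequality. The first bound follows with $\kappa=1$, the second with $\kappa\to0$, and those for $\eta=0$ with $\kappa\to\infty$.
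\end{proof}

Define $\Xi=(L_0Q^p/p-UQ^p)/\delta$. Since $\sum_jx_j\ell_j^2=\sigma^2Q+O(|x^\perp|)$, the binomial formula and Lemma~\ref{Lmom} give
\begin{equation}\label{Xi}
\Xi=\eta m+\nn\quad\text{if }p=1,\qquad\Xi=\frac{(p-1)\sigma^2}{2}\,\frac{Q^{p-1}}\delta+\nn\quad\text{if }p\ge2 .
\end{equation}
In particular $\av{|\Xi|}$ is bounded, and $\Xi$ is negligible if $\eta=0$.

Between neighbors, $u$ changes by $O((\eps/\nu)^{1/p})$ and $q$ by $O(\nu^{1/p})$, so both change by $o(1)$. We will use the following consequence of~\eqref{Dn}. Suppose that $h$ is bounded and that, uniformly, $\delta\nabla_wf=h(w,y)\nabla\varrho(w)+o(1)$ at all neighbors of $(w,y)$. Then
\begin{equation}\label{L1}
\frac\delta\eps L_1f=h\,(\beta-\alpha Q^p)+\nn .
\end{equation}

\subsection{An Energy Identity}
Let
\[
H=\frac{u^2}2+\frac{\zeta_\eps\alpha q^p}p=\frac1{\delta^2}\Big(\frac{U^2}2+\frac{\eps\alpha Q^p}p\Big).
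\]
Note that $\delta^2H\to0$ uniformly.

\begin{lemma}\label{Len}
Let $F\in C^2(\R_+)$ satisfy $F'(s)=O((1+s)^{-1/2})$ and $F''(s)=O((1+s)^{-3/2})$. Put $\|F\|=\sup_s(1+s)|F''(s)|$. Then, with $C$ independent of $F$,
\[
\limsup_{\eps\to0}\big|\av{F'(H)(\beta u+\alpha\Xi)}\big|\le C\eta\,\zeta^{1/p}\|F\| .
\]
\end{lemma}
\begin{proof}
We have $\delta\nabla_wF(H)=F'(H)(u\nabla\varrho+O(\delta H))$, and $\delta HF'(H)=O(\delta\sqrt H)=o(1)$. Between neighbors $H$ changes by $o(1+H)$, so the bounded function $uF'(H)$ changes by $o(1)$. By~\eqref{L1},
\[
\frac\delta\eps L_1F(H)=F'(H)(\beta u-\alpha uQ^p)+\nn .
\]
With frozen weights, a spike increases $H$ by $O(\eps\delta^{-2}(1+Q)^{p-1})$. Taylor's formula gives
\[
\frac\delta\eps L_0F(H)=F'(H)(\alpha uQ^p+\alpha\Xi)+O\Big(\|F\|\,J\,\frac{\eps\delta^{-3}(1+Q)^{p-1}}{1+H}\Big).
\]
Here $\eps\delta^{-3}(1+Q)^{p-1}=\eta_\eps\zeta_\eps(\nu^{1/p}+q)^{p-1}\le C\eta_\eps\zeta_\eps^{1/p}(1+H)$. In the sum of the two displays the terms in $uQ^p$ cancel. Finally $\frac\delta\eps\av{LF(H)}\to0$ by~\eqref{dyn}, because $\delta F(H)\to0$ uniformly.
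\end{proof}

\subsection{Tightness}
Define two deterministic measures by
\[
\int f\dd\Pi^\eps=\av{f(\eps t,u)},\qquad\int f\dd M^\eps=\av{\frac q\nu f(\eps t,u,q)} .
\]
\begin{proposition}\label{Ptight}
Every sequence $\eps\to0$ has a subsequence along which $\Pi^\eps$ converges weakly to $\dd t\,\Pi_t(\dd u)$, where the $\Pi_t$ are probabilities on $\R$.

If $p=1$ or $\eta>0$, it can be chosen so that $M^\eps$ also converges vaguely on $[t_1,t_2]\times\R\times\R_+$ to some $\dd t\,M_t(\dd u,\dd q)$. For almost every $t$, the pair $(\Pi_t,M_t)$ satisfies~\eqref{BAR} at $w(t)$, and it is an equilibrium if $\eta>0$.
\end{proposition}
\begin{proof}
First take a limit of $\Pi^\eps$ with $u\in[-\infty,\infty]$. Its time marginal is Lebesgue measure. Lemma~\ref{Locc} with $\theta=\kappa\delta$ gives $\av{\ind{u\ge\kappa}}\le C/\kappa^2+o(1)$, so there is no mass at $+\infty$. Apply Lemma~\ref{Len} to $F(s)=(\kappa^2+2s)^{1/2}$ with $\kappa\ge1$. Both $\sup F'$ and $\|F\|$ are at most $1/\kappa$. Since $H=u^2/2+o(1)$ outside the negligible set $\{Q>1\}$,
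\[
\Big|\int_{t_1}^{t_2}\beta(w(t))\int\frac u{\sqrt{\kappa^2+u^2}}\,\Pi_t(\dd u)\dd t\Big|\le\frac C\kappa ,
\]
where the fraction equals $-1$ at $u=-\infty$. Letting $\kappa\to\infty$ shows that there is no mass at $-\infty$.

Now let $p=1$ or $\eta>0$. The mass $\nu^{1/p-1}\av Q$ of $M^\eps$ is bounded by Lemma~\ref{Lmom}. Let $M$ be a vague limit. If $\eta>0$, it does not charge $\{q=0\}$, by~\eqref{small}. By~\eqref{mass}, the time marginal of $q^{p-1}M$ is at most $r(w(t))\dd t$. So $M$ can be disintegrated as stated, and $M_t$ integrates $1+q^{p-1}$.

Let $f\in C_c^\infty(\R^2)$, seen as a function of $(u,q)$. Relation~\eqref{L1} and Taylor's formula give
\begin{align*}
\frac{L_1f}{\nu\delta}&=\zeta\Big(\beta-\alpha q^{p-1}\frac q\nu\Big)\partial_uf+\nn,\\
\frac{L_0f}{\nu\delta}&=\Big(u\frac q\nu+\eta_\eps\varrho m\Big)\partial_qf+\frac{\eta_\eps}2\big(\partial_q^2f+o(1)\big)\nu^{1/p-1}\big(\sigma^2Q+O(|x^\perp|+\nu)\big).
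\end{align*}
The function $\nu^{1/p-1}|x^\perp|$ is negligible by Lemma~\ref{Lmom}, and $q=o(1)$ outside a negligible set. Hence
\[
\frac{Lf}{\nu\delta}=\frac q\nu\cA f(u,q)+\cB f(u,0)+\nn .
\]
By~\eqref{dyn} the average of the left side is $O(\eps/(\nu\delta))=O(\delta)$. Using all subintervals and a countable dense family of test functions, we obtain~\eqref{BAR} for almost every $t$.
\end{proof}

\subsection{Identification of the Limit}\label{Sid}
We show that $\Pi_t=\Pi_{w(t)}$ for almost every $t$. As above, identities between time integrals are turned into identities for almost every $t$ by using countably many test functions.

\smallskip\noindent\textsc{The Case $\eta\zeta>0$.}
This is the uniqueness statement of Proposition~\ref{Puniq} in Appendix~\ref{AppA}.

\smallskip\noindent\textsc{The Case $\zeta=0$.}
Here $\eta=1$. Equation~\eqref{BAR} says that the distribution
\[
\frac{\sigma^2}2\partial_qM_t-uM_t-m\,\Pi_t\otimes\delta_0
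\]
on $\R^2$ does not depend on $q$, where $\delta_0$ is the Dirac mass. It vanishes for $q<0$, hence everywhere. Solving this first-order equation,
\begin{equation}\label{Mexp}
M_t(\dd u,\dd q)=\frac{2m}{\sigma^2}e^{2uq/\sigma^2}\,\Pi_t(\dd u)\dd q .
\end{equation}
As $M_t$ is finite, $\Pi_t$ is carried by $(-\infty,0)$.

Apply Lemma~\ref{Len} with $F'$ compactly supported. On compact sets $H\to u^2/2$. For $p\ge2$ we have $Q^{p-1}/\delta=q^{p-2}\cdot q/\nu$, and $\av{Q^{p-1}\ind{q>\kappa}}/\delta\le C/\kappa$. So we may pass to the limit in~\eqref{Xi} and use~\eqref{Mexp}. For every $p\ge1$ the result is
\[
\int F'(u^2/2)\Big(\beta u+\alpha m(p-1)!\Big(\frac{\sigma^2}{2|u|}\Big)^{p-1}\Big)\Pi_t(\dd u)=0 .
\]
The bracket must vanish $\Pi_t$-almost everywhere. Its only negative zero is the point given in Theorem~\ref{T3}(1).

\smallskip\noindent\textsc{The Case $\eta=0$.}
Here $\nu\delta^2=\eps$ for small $\eps$. Lemma~\ref{Len} gives $\int uF'(u^2/2)\Pi_t(\dd u)=0$, so $\Pi_t$ is symmetric. It remains to exclude an atom at $0$ and to find $\Pi_t$ on $(0,\infty)$.

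Let $f=g(u)e^{-\psi(w)\cdot x}$, with $g\in C_c^\infty(\R)$. Suppose that, on the support of $g(u)$, the vector $\psi$ has entries in $[c\delta,C\delta]$ and a bounded gradient. Then
\[
\delta\nabla_wf=e^{-\psi\cdot x}\big(g'(u)\nabla\varrho+O(\delta Q)\big).
\]
On $\{|y|\le1\}$ this is $g'(u)\nabla\varrho+o(1)$. On $\{|y|>1\}$ we have $\frac\delta\eps|L_1f|\le CJe^{-c\delta Q}$, which is negligible on that set by Lemmas~\ref{Locc}, \ref{Llyap} and~\ref{Lmom}. So $\frac\delta\eps L_1f=\beta g'(u)+\nn$. Also $f=g(u)+\nn$, and~\eqref{dyn} gives
\begin{equation}\label{burst}
\av{\beta g'(u)+\frac{L_0f}{\nu\delta}}\longrightarrow0 .
\end{equation}

First take $\psi=\kappa\delta\ell$ with $\kappa$ large, and $g\ge0$ supported in $[-1,1]$. By~\eqref{expo}, $L_0f\ge-C\nu\delta g(u)$. Hence $\beta\int g'\dd\Pi_t\le C\int g\dd\Pi_t$, with $C$ independent of $g$. Choose $g$ with $g'(0)=1$, replace it by $g(ku)/k$, and let $k\to\infty$. This gives $\Pi_t(\{0\})=0$.

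Next we take for $\psi$ the survival probabilities of the frozen branching process, that is, a positive solution of
\begin{equation}\label{surv}
-\log(1-\psi_j)=(A^\top\psi)_j .
\end{equation}
Write $\psi=s\chi$ with $v\cdot\chi=1$, and divide~\eqref{surv} by $s$. For $w\in\Sigma$ the resulting system has the solution $(s,\chi)=(0,\ell)$. Its linearization
\[
(\dot s,\dot\chi)\mapsto\big(\dot s\,(\ell_j^2/2)_j+(I-A^\top)\dot\chi,\ v\cdot\dot\chi\big)
\]
is injective, as the scalar product of the first component with $v$ shows. The implicit function theorem gives a smooth solution near $\Sigma\cap\cK$. The scalar product of the system with $v$ gives $s\sigma^2/2\sim U$, so $\psi=(2U/\sigma^2)(\ell+o(1))$ as $U\to0$.

For $g\in C_c^\infty(0,\infty)$ this $\psi$ meets the conditions above, and~\eqref{surv} gives exactly $L_0f=-\nu(\mu\cdot\psi)f$. Relation~\eqref{burst} becomes
\[
\int\Big(\beta g'(u)-\frac{2m}{\sigma^2}ug(u)\Big)\Pi_t(\dd u)=0 .
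\]
On $(0,\infty)$, $\Pi_t$ is thus proportional to $\exp(-mu^2/(\beta\sigma^2))\dd u$. Being a symmetric probability with no atom at $0$, it is the Gaussian law of Theorem~\ref{T3}(2).

\subsection{Proof of Theorem~\ref{T3}}\label{Sprob}
Let $I_\eps(t)=\eps\int_{t_0/\eps}^{t/\eps}g(u(s))\ind{s<\tau}\dd s$. We have shown that the mean of $I_\eps(t_2)-I_\eps(t_1)$ has the stated limit.

The same proof works under $\P(\,\cdot\mid E_\eps)$, for any events $E_\eps\in\cF_{t_1/\eps}$ with probability bounded away from $0$. Indeed, Dynkin's formula still holds after time $t_1/\eps$, and averages of non-negative functions are multiplied by a bounded factor at most. Hence the conditional mean of $I_\eps(t_2)-I_\eps(t_1)$ given $\cF_{t_1/\eps}$ converges in probability to the same limit.

Now cut $[t_1,t_2]$ into $k$ equal intervals. The increments of $I_\eps$ minus their conditional means are martingale differences, with total variance at most $C/k$. Let $\eps\to0$ and then $k\to\infty$. The formula for $p=1$ and $\eta\zeta>0$ is given by Lemma~\ref{Lprod}.\qed

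\section{Large Avalanches}\label{Slarge}
We prove Theorem~\ref{T4}. Here $p=1$ and $q=\nu Q$. Note that $\eps s_\eps=\zeta_\eps\delta\to0$ and $\nu^2s_\eps=\eta_\eps\le1$.

\subsection{The State at a Typical Spike}
Let $M_w$ be the measure~\eqref{prod} of Appendix~\ref{AppA}. In Proposition~\ref{Ptight} we have $M_t=M_{w(t)}$. For $\eta\zeta>0$ this is uniqueness, and for $\zeta=0$ it is~\eqref{Mexp}. For $\eta=0$, take $h\in C_c^\infty(\R^2)$ and
\[
f(u,q)=\int_0^\infty h(u-\alpha s,\;q+us-\alpha s^2/2)\dd s .
\]
Then $\cA f=-h$. The restriction of $f$ to $\{q\ge0\}$ has compact support, because $u^2/2+\alpha q$ is constant along these curves. So~\eqref{BAR} determines $M_t$ from $\Pi_t$, and Lemma~\ref{Lprod} identifies it.

The mass of $M_w$ is $r$. By~\eqref{mass} no mass is lost, and $M^\eps\to\dd t\,M_{w(t)}$ weakly.

Let $T_1<T_2<\cdots$ be the spike times. On pairs formed by a sample path and an index $k$, define the measure $\hat\P$ by
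\[
\hat\E[f]=\eps\,\E\sum_kf(k)\ind{t_1/\eps<T_k\le(t_2/\eps)\wedge\tau}.
\]
The total intensity is $|x|+\nu=Q+\nn$, and the jumps of $(u,q)$ are $o(1)$. By compensation, the image of $\hat\P$ under $(\eps T_k,u(T_k),q(T_k))$ converges weakly to $\dd t\,M_{w(t)}$. In particular $\hat\P$ can be normalized to a probability. The weight of $k$ is $\cF_{T_k}$-measurable, so martingales remain martingales after $T_k$ under $\hat\P$.

\subsection{The Rest of the Avalanche}
Let $S_k$ be the number of spikes of the avalanche containing $T_k$, counted from $T_k$ on. Let $\tau_0$ be the first zero of
\begin{equation}\label{chi}
\chi(s)=q+us-\zeta\alpha s^2/2+\sigma\sqrt\eta\,B(s),
\end{equation}
where $B$ is a standard Brownian motion.

\begin{proposition}\label{Prest}
Under $\hat\P$, $S_k/s_\eps$ converges in distribution to $\tau_0$, where $(t,u,q)$ is distributed according to $\dd t\,M_{w(t)}$, the coefficients are evaluated at $w(t)$, and $B$ is independent.
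\end{proposition}
\begin{proof}
Fix $s_0>0$, and put $T(s)=T_{k+\lfloor ss_\eps\rfloor}\wedge\tau$ for $s\le s_0$. The truncation by $\tau$ matters only on a set of $\hat\P$-measure $O(\eps s_\eps)$. Each instant belongs to at most $s_0s_\eps$ of the windows $(T_k,T(s_0)]$. Therefore, with the average taken over $[0,\tau]$,
\begin{equation}\label{fub}
\hat\E\Big[\frac1{s_\eps}\int_{T_k}^{T(s_0)}|f|\dd t\Big]\le s_0\av{|f|}.
\end{equation}
Below, $o(1)$ means convergence to $0$ in $\hat\P$-measure, uniformly in $s\le s_0$. Taking $f=J$ shows that $W$ moves by $o(1)$ in the window.

The integrals of the total intensity between consecutive spikes are independent exponential variables with mean $1$. Together with~\eqref{fub} for $f=|x^\perp|+\nu$, this gives
\begin{equation}\label{clock}
\frac1{s_\eps}\int_{T_k}^{T(s)}Q\dd t=s+o(1),\qquad\frac1{s_\eps}\int_{T_k}^{T(s)}(X_j+\nu\mu_j)\dd t=v_js+o(1).
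\end{equation}
Consider the martingale
\[
\mathcal M(s)=\nu\sum_j\int_{T_k}^{T(s)}(\varrho\ell_j)(W(t-))\big(\cN_j(\dd t)-(X_j+\nu\mu_j)\dd t\big).
\]
Its increments between spikes have fourth moments $O(\nu^4)$, and by~\eqref{clock} its bracket tends to $\eta\sigma^2s$. By the martingale central limit theorem, $\mathcal M$ converges to $\sigma\sqrt\eta B$, with $B$ independent of the state at $T_k$.

Fix $\iota>0$, and let $\vartheta$ be the first time after $T_k$ at which $Q\le\iota$. Since $\ind{Q>\iota}$ is negligible, \eqref{fub} shows that $T(s_0)\wedge\vartheta-T_k=o(s_\eps)$. The drift of $u$ is $(\zeta_\eps(\beta-\alpha Q)+\nn)/s_\eps$, and its jumps are $O(1/s_\eps)$. So, as long as $T(s)\le\vartheta$,
\[
u(T(s))=u(T_k)-\zeta\alpha s+o(1).
\]
The equation of $q$ is
\[
\dd q=(uQ+\eta_\eps\varrho m)\frac{\dd t}{s_\eps}+\dd\mathcal M+O\big(\eps(1+q)\big)\Big(J\dd t+\sum_j\cN_j(\dd t)\Big).
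\]
The last term contributes $o(1)$ while $q$ stays bounded. By localization, as long as $T(s)\le\vartheta$,
\[
q(T(s))=q(T_k)+u(T_k)s-\zeta\alpha s^2/2+\mathcal M(s)+o(1).
\]
The right side, without its error term, is defined on $[0,s_0]$ and converges to $\chi$.

The process $\chi$ starts from a positive value and takes negative values immediately after $\tau_0$. For $\eta>0$ this is a property of Brownian motion, and for $\eta=0$ the slope at $\tau_0$ is negative. On the other hand $q\ge0$ and $q(\vartheta)\le\nu\iota$. Between consecutive spikes $q$ varies by $o(1)$, since the largest of the exponential variables above is $O(\log s_\eps)$. It follows that the number of spikes in $[T_k,\vartheta]$, divided by $s_\eps$ and truncated at $s_0$, converges to $\tau_0\wedge s_0$.

It remains to compare $\vartheta$ with the end of the avalanche. A spike after which $q\ge c$ is followed by a gap of length $\Delta$ with probability at most $e^{-c'/\nu}$, and the window contains $O(\nu^{-2})$ spikes. So the avalanche does not end while $q$ is bounded away from $0$. Conversely, there is no spike in $(\vartheta,\vartheta+\Delta]$ with conditional probability at least $1-C\iota-\nu\Delta$, and then the avalanche has ended. Let $\iota\to0$ and $s_0\to\infty$.
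\end{proof}

\subsection{Proof of Theorem~\ref{T4}}
Let $I_\eps(t)=\eps s_\eps\sum\varphi(S/s_\eps)$, where the sum is over all avalanches and only the spikes up to time $(t/\eps)\wedge\tau$ are counted in $S$. For an avalanche of size $S$,
\[
\sum_{i=1}^S\varphi'(i/s_\eps)=s_\eps\varphi(S/s_\eps)+O(S/s_\eps).
\]
After multiplication by $\eps$, the avalanches that straddle an end of the time interval contribute $O(\eps s_\eps)$, since $\varphi$ has compact support. Hence
\[
\E[I_\eps(t_2)-I_\eps(t_1)]=\hat\E[\varphi'(S_k/s_\eps)]+o(1)\longrightarrow\int_{t_1}^{t_2}\!\!\int\E_{u,q}[\varphi'(\tau_0)]\dd M_{w(t)}\dd t .
\]
Proposition~\ref{Ppass} in Appendix~\ref{AppB} identifies this limit and gives $\int s\Lambda_w(s)\dd s=r$.

The process $I_\eps$ is adapted and changes by $O(\eps)$ at each spike. The rescaled number of spikes before $\tau$ converges in $L^2$, by Theorem~\ref{T1} and the bound on its compensator. So $\limsup\E(I_\eps(t)-I_\eps(s))^2\le C(t-s)^2$, and the argument of Section~\ref{Sprob} gives convergence in probability.\qed

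\section{The Simple Model}\label{Ssimple}
For the model~\eqref{simple} we have $p=1$, $b_0=\lambda$, $a_\infty=-v$ and $\partial\varrho/\partial w_i=\varrho\ell_iv_i$. On $\Sigma$,
\[
\beta=\sum_i\ell_iv_i\lambda_i>0,\qquad\alpha=\sum_i\ell_iv_i^2>0,
\]
so (A) and (B) hold. The next result shows that the four theorems apply on arbitrarily long time intervals.

\begin{proposition}
For every irreducible $A^0$, all positive targets $\lambda_i$ and every $w_0$ with $\varrho(w_0)\le1$, we have $t_0<\infty$ and $T_\infty=\infty$. As $t\to\infty$,
\[
w_i(t)\to w_i^*=\log\frac{\lambda_i}{(A^0\lambda)_i},\qquad(rv_i)(w(t))\to\lambda_i .
\]
\end{proposition}
\begin{proof}
Before $t_0$, $\log\varrho$ increases at rate at least $\min_i\lambda_i$, so $t_0<\infty$.

The matrix $P_{ij}=A^0_{ij}\lambda_j/(A^0\lambda)_i$ is stochastic and irreducible. Let $\varpi$ be its invariant probability. On $\Sigma$ put $f_i=rv_i/\lambda_i$. The relation $Av=v$ and Equation~\eqref{slide} become
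\[
w_i-w_i^*=\log\frac{f_i}{(Pf)_i},\qquad\dot w_i=\lambda_i(1-f_i).
\]
Therefore
\[
\frac{\mathrm d}{\mathrm dt}\sum_i\frac{\varpi_i}{2\lambda_i}(w_i-w_i^*)^2=\sum_i\varpi_i\log\frac{f_i}{(Pf)_i}-\sum_i\varpi_if_i\log\frac{f_i}{(Pf)_i}.
\]
The first sum on the right is non-positive, because $\log Pf\ge P\log f$ and $\varpi P=\varpi$. The second sum is the relative entropy of two measures with equal mass. It is positive unless $f=Pf$, that is, unless $w=w^*$. The quadratic function on the left is thus a proper strict Lyapunov function on $\Sigma$. So $T_\infty=\infty$ and $w(t)\to w^*$. At $w^*$ we have $A\lambda=\lambda$, whence $v=\lambda/|\lambda|$ and $r=|\lambda|$.
\end{proof}

\appendix
\section{Equilibrium of the Limiting Diffusion}\label{AppA}
\begin{proposition}\label{Puniq}
If $\eta\zeta>0$, there is exactly one equilibrium $(\Pi,M)$ at each $w\in\Sigma$, and $\Pi$ has full support.
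\end{proposition}
We use the superposition principle~\cite[Theorem~1.1]{BRS} in the following form. Let $\mathcal G$ be a diffusion operator on $\R^2$ with locally bounded Borel diffusion matrix $\mathsf a$ and drift $\mathsf b$. Let $\bar\mu$ be a probability that integrates $(\|\mathsf a(x)\|+|\mathsf b(x)\cdot x|)/(1+|x|)^2$ and satisfies $\int\mathcal Gf\dd\bar\mu=0$ for all $f\in C_c^\infty$. Then, on every bounded time interval, the martingale problem of $\mathcal G$ has a continuous solution whose one-dimensional marginals all equal $\bar\mu$.

\begin{proof}
Consider the reflected equation on $\{q\ge0\}$
\begin{equation}\label{refl}
\dd u=-\zeta\alpha q^{p-1}\dd s+\zeta\beta\dd l,\qquad\dd q=u\dd s+\sigma\sqrt\eta\dd B+\eta m\dd l,
\end{equation}
where $l$ is continuous, non-decreasing, and increases only when $q=0$. By Skorokhod's formula, $l$ is a Lipschitz functional of $q(0)+\int u+\sigma\sqrt\eta B$. So, for each continuous driving path, there is a unique solution up to an explosion time, and it depends continuously on the path. Let $\mathsf X$ be this solution run in the clock $t=s+l(s)$. It is a strong Markov process.

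\emph{An equilibrium gives an invariant law of $\mathsf X$.} Let $\bar\mu$ be the normalization of $M+\Pi\otimes\delta_0$. By~\eqref{BAR}, the superposition principle applies to $\bar\mu$ and $\mathcal G=\ind{q>0}\cA+\ind{q\le0}\cB$. The resulting continuous process stays in $\{q\ge0\}$. Put $s(t)=\int_0^t\ind{q>0}$. This function is strictly increasing, for on an interval of constancy we would have both $q=0$ and $\dot q=\eta m>0$. The martingale part of $q$ has bracket $\eta\sigma^2s(t)$, and $u$ has no martingale part. By the Dambis--Dubins--Schwarz theorem, in the clock $s$ the process solves~\eqref{refl}, with $l=t-s$. Hence it has the law of $\mathsf X$, and $\bar\mu$ is invariant.

\emph{Uniqueness.} We use a regeneration at a boundary point, as in~\cite{BBD}. Every continuous pair $(q,l)$, with $q\ge0$ and $l$ increasing only on $\{q=0\}$, is produced by some continuous driving path. Keeping $q$ away from $0$ sends $u$ below any level. Then bringing $q$ to $0$ and increasing $l$ quickly sends $u$ above any level. Wiener measure has full support. So, from every initial state, $u$ crosses any given interval upwards with positive probability.

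Since $u$ can increase only when $q=0$, $\mathsf X$ hits $(0,0)$ with positive probability from every state. Under an ergodic invariant law, time averages converge almost surely to that law. By the strong Markov property they have the same limit when $\mathsf X$ starts from $(0,0)$. There is thus at most one ergodic invariant law, hence at most one invariant law. It determines $M$ and $\Pi$ through its restrictions to $\{q>0\}$ and $\{q=0\}$. An upward crossing requires a positive time on $\{q=0\}$, so $\Pi$ charges every open interval.

\emph{Existence.} Rescaling $q$ and $M$ reduces~\eqref{BAR} to the case $\sigma=m=1$, with other positive values of $\alpha$ and $\beta$. These are the constants of the one-neuron model $A=e^w$, $b=\beta$, $a_1=-\alpha x^{p-1}$, $w_0=0$, for which $w(t)\equiv0$. Proposition~\ref{Ptight} provides an equilibrium for this model.
\end{proof}

For $\eta\zeta>0$, the next formula is a rescaling of~\cite[Theorem~2.1]{BBD}.
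\begin{lemma}\label{Lprod}
Let $p=1$, and let $\Pi_w$ be Gaussian with mean $-\eta m/r$ and variance $\zeta\beta\sigma^2/(2m)$. For all $(\eta,\zeta)$, it forms an equilibrium with
\begin{equation}\label{prod}
M_w(\dd u,\dd q)=\Pi_w(\dd u)\,r\kappa e^{-\kappa q}\dd q,\qquad\kappa=\frac{2m}{\sigma^2r}.
\end{equation}
\end{lemma}
\begin{proof}
Put $\bar f(u)=\int_0^\infty f(u,q)e^{-\kappa q}\dd q$, and note that $\eta\sigma^2\kappa/2=\eta m/r$. Integration by parts in $q$ gives
\[
\int\cA f\dd M_w=r\kappa\int\Big[\Big(u+\frac{\eta m}r\Big)\big(\kappa\bar f(u)-f(u,0)\big)-\frac{\eta\sigma^2}2\partial_qf(u,0)-\zeta\alpha\bar f'(u)\Big]\Pi_w(\dd u).
\]
Gaussian integration by parts reads $\kappa\int(u+\eta m/r)g\dd\Pi_w=\zeta\alpha\int g'\dd\Pi_w$. The terms in $\bar f$ cancel, and the rest equals $-\int\cB f(u,0)\Pi_w(\dd u)$.
\end{proof}

\section{A First Passage Computation}\label{AppB}
\begin{proposition}\label{Ppass}
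Let $p=1$ and let $\tau_0$ be the first zero of~\eqref{chi}. For $\varphi\in C_c^\infty(0,\infty)$,
\[
\int\E_{u,q}[\varphi'(\tau_0)]\,M_w(\dd u,\dd q)=\int_0^\infty\varphi(s)\Lambda_w(s)\dd s .
\]
Moreover $\int_0^\infty s\Lambda_w(s)\dd s=r$.
\end{proposition}
\begin{proof}
\emph{The case $\eta=0$.} The point $(u,q)$ lies on a parabolic arch of total duration $s=2\sqrt{u^2+2\alpha q}/\alpha$. The map $(u,q)\mapsto(s,\tau_0)$ is a bijection onto $\{0<\tau_0<s\}$, with $\dd u\dd q=(\alpha^2s/4)\dd s\dd\tau_0$. The density of $M_w$ is
\[
\frac{2m}{\sigma^2}\sqrt{\frac m{\pi\beta\sigma^2}}\exp\Big(-\frac{m(u^2+2\alpha q)}{\beta\sigma^2}\Big).
\]
So $M_w$ becomes $\Lambda_w(s)\dd s\dd\tau_0$, with $\Lambda_w$ as in~\eqref{Ray}. Integrating in $\tau_0$ gives the identity.

\emph{The case $\eta>0$.} Put $\varsigma=\sigma\sqrt\eta$ and $k=\zeta\alpha$. Without drift, $\tau_0$ has density $q(2\pi\varsigma^2s^3)^{-1/2}e^{-q^2/(2\varsigma^2s)}$. Given $\tau_0=s$, the rescaled path is a three-dimensional Bessel bridge $\mathbf r$ on $[0,1]$ from $q/(\varsigma\sqrt s)$ to $0$. On $\{\tau_0=s\}$,
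\[
\int_0^s(u-kt)\dd\chi(t)=-uq+k\int_0^s\chi(t)\dd t .
\]
By Girsanov's theorem, with drift the density of $\tau_0$ is $q\,h(u,q,s)$, where
\[
h=\frac{\E\exp\big(\xi\int_0^1\mathbf r\big)}{\varsigma\sqrt{2\pi s^3}}\exp\Big(-\frac{q^2}{2\varsigma^2s}-\frac{uq}{\varsigma^2}-\frac{s(u-ks/2)^2}{2\varsigma^2}-\frac{\xi^2}{24}\Big),\qquad\xi=\frac{ks^{3/2}}\varsigma .
\]
Realize $\mathbf r$ as the norm of a three-dimensional Brownian bridge. It is then within $q/(\varsigma\sqrt s)$ of a Brownian excursion, so the expectation tends to $\Psi(\xi)$ as $q\to0$. Also $h$ is bounded for $u\in\R$, $q\le1$ and $s$ in the support of $\varphi$.

Let $g=\E_{u,q}\varphi(\tau_0)$ and $g_1=\E_{u,q}\varphi'(\tau_0)$. The operator $\cA$ generates the process $(u-ks,\chi(s))$. By the Markov property, the semigroup of this process killed at $\tau_0$ maps $g$ at time $t$ to $\E_{u,q}\varphi(\tau_0-t)$, where $\varphi=0$ on $\R_-$. Differentiating at $t=0$ gives $\cA g=-g_1$ in the sense of distributions on $\{q>0\}$.

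Let $\mathsf m$ be the density of $M_w$. If $\zeta=0$, then $u$ is fixed and only the variable $q$ is involved. By Lemma~\ref{Lprod}, the formal adjoint satisfies $\cA^*\mathsf m=0$ on $\{q>0\}$. Let $c_\iota(q)=c_1(q/\iota)$, where $c_1$ is smooth, vanishes near $0$ and equals $1$ on $[1,\infty)$. The functions $g$ and $g_1$ are bounded and $\mathsf m$ decays rapidly, so we may test against $\mathsf mc_\iota$:
\[
\int g_1\mathsf mc_\iota=-\int g\Big(\frac{\varsigma^2}2\mathsf mc_\iota''+(\varsigma^2\partial_q\mathsf m-u\mathsf m)c_\iota'\Big).
\]
Now $g=q\int\varphi(s)h(u,q,s)\dd s$, and $\int qc_\iota''(q)\dd q=-1$. The term with $c_\iota'$ is $O(\iota)$. Since $\frac{\varsigma^2}2\mathsf m(u,0)\dd u=\eta m\,\Pi_w(\dd u)$, letting $\iota\to0$ gives
\[
\int g_1\dd M_w=\eta m\int_0^\infty\varphi(s)\int h(u,0,s)\,\Pi_w(\dd u)\dd s .
\]
With $\omega$ as in~\eqref{Lam}, we have $\varsigma^2+s\operatorname{Var}(\Pi_w)=\sigma^2\omega$ and $\eta m/r+ks/2=m\omega/r$. Therefore
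\[
\int\exp\Big(-\frac{s(u-ks/2)^2}{2\varsigma^2}\Big)\Pi_w(\dd u)=\frac\varsigma{\sigma\sqrt\omega}\exp\Big(-\frac{m^2s\,\omega}{2\sigma^2r^2}\Big),
\]
and this yields~\eqref{Lam}.

In both cases the identity says that the image of $M_w$ under $\tau_0$, a finite measure, has derivative $-\Lambda_w$ on $(0,\infty)$. Its density is thus $\int_s^\infty\Lambda_w$. Since $0<\tau_0<\infty$ almost everywhere and $M_w$ has mass $r$, we obtain $\int_0^\infty s\Lambda_w(s)\dd s=r$.
\end{proof}
\end{document}
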